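\documentclass[10pt]{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{Algo}[thm]{Algorithm}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\vecone}{\vec{1}}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\supn}[1]{\lVert #1\rVert_\infty}

\title{A Short Analysis of Belief Propagation for 3-Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belief Propagation (BP) is a message passing heuristic whose behavior on graphs with cycles is seldom
accessible to proof. One exception is a theorem of Coja-Oghlan, Mossel, and Vilenchik: started from a
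tiny random perturbation of the uniform messages, BP 3-colors every large $n$-vertex graph in a class of
regular tripartite expanders with probability $\Omega(1/n)$.

We give a short, self-contained proof of this theorem. In terms of log-ratios of messages, the BP update is a
linear map plus an explicit $\log\cosh$ remainder. The remainder is so small that the linear approximation
stays valid until the messages display the coloring, and thus no non-linear transition phase has to be analyzed.
The linear iteration itself reduces to a three-term recurrence.
The proof also covers a weaker spectral condition and all degrees above an absolute constant.
\end{abstract}

\section{Introduction and Results}

\subsection{Message Passing Algorithms}

Belief Propagation (``BP'') computes the marginals of a graphical model on a tree by passing messages along
the edges~\cite{Pearl}. The update rule makes sense on any graph, and message passing algorithms of this kind have
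been used with much empirical success to color sparse random graphs~\cite{BMPWZ}.
A proof that BP finds a coloring faces a basic obstacle. Since the colors are interchangeable, the uniform messages
form a fixed point, and a random perturbation of this fixed point is chosen without any knowledge of a coloring.
One has to show that the iteration extracts a coloring from the perturbation nonetheless.

Coja-Oghlan, Mossel, and Vilenchik~\cite{CMV} achieved this under a spectral assumption on the graph.
The purpose of this paper is to give a simpler proof of their theorem, for the same algorithm.

\subsection{Belief Propagation and Spectral Techniques}\label{Sec_results}

Let $G=(V,E)$ be a graph with adjacency matrix $A$, and write $\vecone_S\in\RR^V$ for the indicator vector of $S\subset V$.
As in~\cite{CMV}, call $G$ \emph{$(d,\eps)$-regular} if it has a proper 3-coloring $(V_1,V_2,V_3)$ with these two properties.
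\begin{description}
\item[R1.] Whenever $i\neq j$, the vector $\vecone_{V_i}-\vecone_{V_j}$ is an eigenvector of $A$ for the eigenvalue $-d$.
\item[R2.] Every $\xi\in\RR^V$ orthogonal to $\vecone_{V_1},\vecone_{V_2},\vecone_{V_3}$ satisfies $\norm{A\xi}\leq\eps d\norm{\xi}$.
\end{description}
The algorithm \texttt{BPCol} of~\cite{CMV} is recalled in Section~\ref{Sec_BPCol}.

\begin{thm}\label{Thm_main}
There are absolute constants $\kappa,n_0>0$ with the following property.
Let $d\geq1000$, and let $G$ be a $(d,1/3)$-regular graph on $n\geq n_0$ vertices.
Then the output of \texttt{BPCol}$(G)$ is a proper 3-coloring of $G$ with probability at least $\kappa n^{-1}$.
\end{thm}

A $(d,0.01)$-regular graph is $(d,1/3)$-regular, so this contains the main result~\cite[Theorem~1]{CMV}.
There $n_0$ depends on $d$, and the proof gives $n_0=\exp(\Theta(d))$; Theorem~\ref{Thm_main} applies to dense graphs as well.
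Examples are provided by the random regular graphs with a planted 3-coloring, which for large fixed $d$ are
$(d,0.01)$-regular with high probability~\cite[Section~4]{CMV}.

The proof in~\cite{CMV} compares the deviations $\Delta$ of the messages from $\frac13$ with a linear iteration.
We keep this plan, but three of its parts become much shorter or disappear.
\begin{enumerate}
\item \emph{The non-linear phase.}
In~\cite{CMV} the error made by linearizing one step is $O(d^2\supn{\Delta}^2)$, and the passage from small deviations to
decisive messages takes one or two further steps, which are analyzed by hand in separate cases.
For the log-ratios $Z$ of the messages, the error is at most $\frac d4\supn{Z}^2$: it is a sum of squares rather than the square of a sum.
Saving this factor of order $d$ carries the linear approximation all the way to decisive messages.
\item \emph{The linear iteration.}
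In~\cite{CMV} a non-symmetric operator on the directed edges is studied by diagonalizing a $6\times6$ block and decomposing
the orthogonal complement. We only follow the orbit of the initial vector, which obeys a three-term recurrence in $\RR^V$.
\item \emph{The accumulated error.}
One induction, valid from the first iteration on, replaces the separate estimates for early and late iterations.
\end{enumerate}
Apart from elementary linear algebra and calculus, the only tool is Stirling's formula.

\subsection{Related Work}

The closest work is of course~\cite{CMV}, and we are not aware of another proof of its theorem.
Besides the plan of linearizing, we take two ideas from that paper.
The first is to restrict to initializations that are exactly balanced and slightly correlated with the coloring;
Proposition~\ref{Prop_initial} is a condensed form of their counting argument.
The second is that messages which favor the coloring strongly enough continue to do so;
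Lemma~\ref{Lemma_runaway} is a version of their lemma with a lower threshold.

Logarithmic coordinates for message passing are classical and appear already in Gallager's work on decoding~\cite{Gallager}.
Yamamoto and Watanabe~\cite{YW} used them to relate a variant of BP for graph bisection to the power method.
In their variant the non-linear update is replaced by a truncated linear one, whereas here the exact update is analyzed.

The linearization of BP is a multiple of the non-backtracking operator. This connection underlies the community detection
algorithms of Krzakala et al.~\cite{Redemption} and of Abbe and Sandon~\cite{AbbeSandon}.
The recurrence~(\ref{eqRec}) below is a rescaling of the well-known Chebyshev recurrence for non-backtracking walks on
regular graphs; see, e.g., Alon, Benjamini, Lubetzky, and Sodin~\cite{ABLS}.

Spectral algorithms for planted colorings go back to Alon and Kahale~\cite{AlonKahale}; David and Feige~\cite{DavidFeige}
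treat colorings planted in expanders.
Ben-Shimon and Vilenchik~\cite{BSV} analyzed a discrete message passing algorithm started near the planted coloring.
Recently, Hopkins, Hua, Mohanty, Rajaraman, and Steurer~\cite{HHMRS} proved that BP attains the optimal accuracy in the two-community
block model when it is initialized from a non-backtracking eigenvector.
In these two results the initial messages already carry substantial information about the solution, while \texttt{BPCol} starts from noise.

\section{The Belief Propagation Algorithm for 3-Coloring}\label{Sec_BPCol}

For every ordered pair $v\ra w$ of adjacent vertices, BP maintains a probability vector
$(\eta^a_{v\ra w})_{a=1,2,3}$. Informally, $\eta^a_{v\ra w}$ estimates how likely $v$ would be to receive color $a$ if $w$ were absent.
Treating the other neighbors of $v$ as independent leads to the update rule
\begin{equation}\label{eqBP}
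\eta_{v\ra w}^a(l+1)=\frac{\prod_{u\in N(v)\setminus\{w\}}\bigl(1-\eta^a_{u\ra v}(l)\bigr)}
 {\sum_{b=1}^3\prod_{u\in N(v)\setminus\{w\}}\bigl(1-\eta^b_{u\ra v}(l)\bigr)}.
\end{equation}
The algorithm of~\cite{CMV} reads as follows.\footnote{We have corrected two evident misprints in the index ranges of the
arXiv version, one in {\bf R1} and one in Step~2. Logarithms are natural; the choice of base in $\delta$ and $l^*$ is immaterial.}

\begin{Algo}\upshape\texttt{BPCol}$(G)$, for a graph $G=(V,E)$ on $n$ vertices.
\begin{enumerate}
\item Put $\delta=\exp(-\log^3n)$. Place each vertex in one of three sets $W_1,W_2,W_3$, uniformly and independently.
 For all $v\ra w$ and $a$, let $\eta^a_{v\ra w}(0)=\frac13+\delta$ if $v\in W_a$, and $\eta^a_{v\ra w}(0)=\frac13-\frac\delta2$ otherwise.
\item Use~(\ref{eqBP}) to compute $\eta(1),\ldots,\eta(l^*)$, where $l^*=\lceil\log^4n\rceil$.
\item Give each vertex $v$ a color $a$ that maximizes
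 $\beta_v^a=|N(v)|^{-1}\sum_{u\in N(v)}\bigl(1-\eta^a_{u\ra v}(l^*)\bigr)$.
\end{enumerate}
\end{Algo}

For large $n$ the initial messages lie strictly between $0$ and $1$. By~(\ref{eqBP}), so do all later ones.

\section{Proof of Theorem~\ref{Thm_main}}

\subsection{Preliminaries and Notation}

Fix $d\geq1000$ and a $(d,1/3)$-regular graph $G$ with coloring $(V_1,V_2,V_3)$.
We assume that $n$ exceeds a large absolute constant. No constant hidden in the asymptotic notation depends on $d$ or $G$.

Evaluating {\bf R1} at a vertex $v\in V_i$, which has no neighbor in $V_i$, shows that \emph{$v$ has exactly $d$ neighbors in $V_j$ for each $j\neq i$}.
Thus $G$ is $2d$-regular. Counting the edges between two classes shows that all three have the same size $m=n/3$, and $d\leq m$.

We work with real arrays $\Gamma=(\Gamma^{ab}_{v\ra w})$ indexed by a directed edge $v\ra w$ and an ordered pair of distinct colors $a,b$.
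The largest absolute value of an entry is denoted by $\supn{\Gamma}$, while $\norm{\cdot}$ is the Euclidean norm on $\RR^V$.
The messages and the coloring are encoded by the arrays
\[
Z^{ab}_{v\ra w}(l)=\log\frac{\eta^a_{v\ra w}(l)}{\eta^b_{v\ra w}(l)},\qquad
\chi^{ab}_{v\ra w}=\vecone_{V_a}(v)-\vecone_{V_b}(v).
\]
By Step~1,
\begin{equation}\label{eqStart}
Z^{ab}_{v\ra w}(0)=\gamma\bigl(\vecone_{W_a}(v)-\vecone_{W_b}(v)\bigr),\qquad\mbox{where }
\gamma=\log\frac{1+3\delta}{1-3\delta/2}=\Theta(\delta).
\end{equation}
Finally, define a linear operator $\LL$ on arrays by
\[
(\LL\Gamma)^{ab}_{v\ra w}=-\frac12\sum_{u\in N(v)\setminus\{w\}}\Gamma^{ab}_{u\ra v}.
\]
The sum has $2d-1$ terms, so $\supn{\LL\Gamma}\leq d\supn{\Gamma}$.

\subsection{Outline of the Analysis}

The starting point is the following estimate, which holds for messages of any size.

\begin{lem}\label{Lemma_step}
For all $l\geq0$ we have $\supn{Z(l+1)-\LL Z(l)}\leq\frac d4\supn{Z(l)}^2$.
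\end{lem}
\begin{proof}
Let $\{a,b,c\}=\{1,2,3\}$ and $\psi(x)=\log\cosh(x/2)$. On any directed edge and at any time,
\[
1-\eta^a=\eta^b+\eta^c=2\sqrt{\eta^b\eta^c}\,\cosh(Z^{bc}/2),\qquad\mbox{whence}\qquad
\log\frac{1-\eta^a}{1-\eta^b}=-\frac12Z^{ab}+\psi(Z^{bc})-\psi(Z^{ac}).
\]
As the denominator of~(\ref{eqBP}) cancels in ratios, we obtain the identity
\[
Z^{ab}_{v\ra w}(l+1)=(\LL Z(l))^{ab}_{v\ra w}
 +\sum_{u\in N(v)\setminus\{w\}}\Bigl[\psi\bigl(Z^{bc}_{u\ra v}(l)\bigr)-\psi\bigl(Z^{ac}_{u\ra v}(l)\bigr)\Bigr].
\]
Since $0\leq\psi(x)\leq x^2/8$ for all real $x$, each of the $2d-1$ summands has absolute value at most $\supn{Z(l)}^2/8$.
\end{proof}

We therefore compare $Z(l)$ with the linear iteration $\Xi(l)=\LL^lZ(0)$.
The component of $Z(0)$ that reflects the coloring will grow by a factor of about $d/2$ per step.
Constant arrays grow faster, as they are eigenvectors of $\LL$ with eigenvalue $\frac12-d$, and so we have to exclude them from the start.
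Put
\[
\mu_i^a=\frac m3+\frac23\sqrt m\quad\mbox{if }i=a,\qquad\mu_i^a=\frac m3-\frac13\sqrt m\quad\mbox{if }i\neq a,
\]
and call the initialization \emph{feasible} if
\begin{description}
\item[F1.] $|W_1|=|W_2|=|W_3|=m$, and
\item[F2.] $\bigl||V_i\cap W_a|-\mu_i^a\bigr|\leq0.005\sqrt m$ for all $i,a\in\{1,2,3\}$.
\end{description}
The next three propositions are proved in Sections~\ref{Sec_linear}--\ref{Sec_err}.
The first says that from a feasible start, $\Xi(l)$ soon lines up with the coloring.

\begin{proposition}\label{Prop_linear}
If the initialization is feasible, then there are positive numbers $s_0=\gamma/\sqrt m,\,s_1,\,s_2,\ldots$ such that for all $l\geq0$
\[
0.49d\leq s_{l+1}/s_l\leq d/2\qquad\mbox{and}\qquad\supn{\Xi(l)-s_l\chi}\leq(0.02+n2^{-l})s_l.
\]
\end{proposition}

\begin{proposition}\label{Prop_initial}
The initialization is feasible with probability $\Omega(n^{-1})$.
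\end{proposition}

The third proposition says that the total linearization error is hardly larger than the bound of Lemma~\ref{Lemma_step} for the last step alone.

\begin{proposition}\label{Prop_err}
Let $T\geq1$. Suppose that $r_0,\ldots,r_{T-1}\in(0,2]$ satisfy $\supn{\Xi(l)}\leq r_l$ for $l<T$ and $r_{l+1}\geq(d/5)r_l$ for $l<T-1$.
Then $\supn{Z(T)-\Xi(T)}\leq0.28d\,r_{T-1}^2$.
\end{proposition}

Call $\eta(l)$ \emph{proper} if $\eta^a_{v\ra w}(l)\geq3\eta^b_{v\ra w}(l)$ for all $a\neq b$, $v\in V_a$, and $w\in N(v)$.
It is enough to reach this modest bias once.

\begin{lem}\label{Lemma_runaway}
If $\eta(l)$ is proper for some $l\leq l^*$, then \texttt{BPCol} outputs the coloring $(V_1,V_2,V_3)$.
\end{lem}
\begin{proof}
A proper message puts weight at least $3/5$ on the color of its sender, and at most $1/4$ on each other color.
Let $v\in V_a$ and $b\neq a$. Then $1-\eta^a_{u\ra v}(l)\geq3/4$ for all $u\in N(v)$, and $1-\eta^b_{u\ra v}(l)\leq2/5$ for the $d$ neighbors $u\in V_b$.
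Hence~(\ref{eqBP}) gives, for every $w\in N(v)$,
\[
\frac{\eta^a_{v\ra w}(l+1)}{\eta^b_{v\ra w}(l+1)}\geq\frac{(3/4)^{2d-1}}{(2/5)^{d-1}}=\frac34\Bigl(\frac{45}{32}\Bigr)^{d-1}\geq3.
\]
By induction $\eta(l^*)$ is proper. The same two bounds now yield $\beta_v^a\geq\frac34>\frac12\bigl(\frac25+1\bigr)\geq\beta_v^b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
By Proposition~\ref{Prop_initial} and Lemma~\ref{Lemma_runaway}, it suffices to show that a feasible initialization makes $\eta(T)$ proper for some $T\leq l^*$.
Take $(s_l)$ from Proposition~\ref{Prop_linear}, and let $T$ be the first index with $s_T\geq5/4$.
Since $\delta/n\leq s_0\leq\delta$ and $d\leq n$, we have $2^l\delta/n\leq s_l\leq n^l\delta$.
Therefore $\log^2n\leq T=O(\log^3n)$. In particular, $T\leq l^*$ and $n2^{-(T-1)}\leq0.01$.

Write $s=s_{T-1}<5/4$ and $r_l=(1.02+n2^{-l})s_l$.
Proposition~\ref{Prop_linear} shows that $\supn{\Xi(l)}\leq r_l$ and $r_{l+1}\geq\frac12\cdot0.49d\,r_l\geq(d/5)r_l$.
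Moreover, $r_0\leq\cdots\leq r_{T-1}\leq1.03s<2$. Thus Proposition~\ref{Prop_err} applies, and as $s_T\geq0.49ds$ it gives
\[
\supn{Z(T)-\Xi(T)}\leq0.28d(1.03s)^2\leq0.3ds^2\leq0.62\,s\,s_T.
\]
We also have $\supn{\Xi(T)-s_T\chi}\leq0.03s_T$. Consequently, for $a\neq b$, $v\in V_a$, and $w\in N(v)$,
\[
Z^{ab}_{v\ra w}(T)\geq(0.97-0.62s)\,s_T.
\]
If $s\leq0.1$, the right hand side is at least $0.9\cdot\frac54>1.1$.
If $0.1<s<5/4$, then $s_T\geq0.049d\geq49$, and it is at least $0.19\cdot49>1.1$.
Since $\log3<1.1$, the vector $\eta(T)$ is proper.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop_linear}}\label{Sec_linear}

Fix $a\neq b$ and omit the superscript $ab$. Define $f_l\in\RR^V$ by $f_{-1}=0$, $f_0=\vecone_{W_a}-\vecone_{W_b}$, and
\begin{equation}\label{eqRec}
f_{l+1}=-\frac12Af_l-\frac{2d-1}4f_{l-1}.
\end{equation}
Then for all $l\geq0$
\begin{equation}\label{eqXi}
\Xi_{v\ra w}(l)=\gamma\Bigl(f_l(v)+\frac12f_{l-1}(w)\Bigr).
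\end{equation}
Indeed, for $l=0$ this is~(\ref{eqStart}), and the induction step is
\[
-\frac12\sum_{u\in N(v)\setminus\{w\}}\Bigl(f_l(u)+\frac12f_{l-1}(v)\Bigr)
=-\frac12(Af_l)(v)+\frac12f_l(w)-\frac{2d-1}4f_{l-1}(v)=f_{l+1}(v)+\frac12f_l(w).
\]

Let $\EE$ be the span of $\vecone_{V_1},\vecone_{V_2},\vecone_{V_3}$.
Because $A\vecone_{V_i}=d\sum_{j\neq i}\vecone_{V_j}$ and $A$ is symmetric, both $\EE$ and $\EE^\perp$ are invariant under $A$.
Decompose $f_0=g+h_0$ with $g\in\EE$ and $h_0\in\EE^\perp$.
On $V_i$ the vector $g$ equals the average $(|V_i\cap W_a|-|V_i\cap W_b|)/m$ of $f_0$, so {\bf F2} gives
\begin{equation}\label{eqg}
\bigl|\sqrt m\,g(v)-\chi_{v\ra w}\bigr|\leq0.01\qquad\mbox{for all }v\ra w.
\end{equation}
By {\bf F1} the entries of $g$ sum to zero. Hence $g$ is a linear combination of the vectors in {\bf R1}, and $Ag=-dg$.
It follows that $f_l=p_lg+h_l$, where the vectors $h_l\in\EE^\perp$ satisfy~(\ref{eqRec}) with $h_{-1}=0$, and
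\[
p_{-1}=0,\qquad p_0=1,\qquad p_{l+1}=\frac d2p_l-\frac{2d-1}4p_{l-1}.
\]

If $0\leq p_{l-1}\leq p_l/(0.49d)$, then $(\frac d2-2)p_l\leq p_{l+1}\leq\frac d2p_l$.
As $\frac d2-2\geq0.49d$, induction yields $0.49d\leq p_{l+1}/p_l\leq d/2$ for all $l\geq0$.
We set $s_l=\gamma p_l/\sqrt m$; these numbers do not depend on $a,b$ and grow as required.

Next, $\norm{h_0}\leq\norm{f_0}\leq\sqrt n$, and {\bf R2} gives $\norm{h_{l+1}}\leq\frac d6\norm{h_l}+\frac d2\norm{h_{l-1}}$.
Since $\frac d6\cdot\frac d5+\frac d2\leq(\frac d5)^2$, induction shows that $\norm{h_l}\leq(d/5)^l\sqrt n$.
Using $(d/5)^l\leq2^{-l}p_l$, we get
\[
\gamma\Bigl|h_l(v)+\frac12h_{l-1}(w)\Bigr|\leq\frac32\gamma\,2^{-l}p_l\sqrt n=\frac32\sqrt{mn}\,2^{-l}s_l\leq n2^{-l}s_l.
\]
Furthermore, (\ref{eqg}) implies that
\[
|\gamma p_lg(v)-s_l\chi_{v\ra w}|\leq0.01s_l\qquad\mbox{and}\qquad
\frac\gamma2p_{l-1}|g(w)|\leq\frac{1.01}{0.98d}\,s_l\leq0.01s_l.
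\]
By~(\ref{eqXi}), the sum of the last three bounds is an upper bound on $|\Xi_{v\ra w}(l)-s_l\chi_{v\ra w}|$.
\qed

\subsection{Proof of Proposition~\ref{Prop_initial}}\label{Sec_initial}

All rows and columns of the matrix $(\mu_i^a)$ sum to $m$.
Choose four integers $k_i^a$, $i,a\in\{1,2\}$, with $|k_i^a-\mu_i^a|\leq0.001\sqrt m$; there are $\Omega(m^2)$ choices.
Each choice extends uniquely to a $3\times3$ integer matrix $(k_i^a)$ whose rows and columns sum to $m$, and all nine entries satisfy
$|k_i^a-\mu_i^a|\leq0.004\sqrt m$. Thus the initialization is feasible if $|V_i\cap W_a|=k_i^a$ for all $i,a$.

The three rows of the random matrix $(|V_i\cap W_a|)$ are independent and multinomially distributed.
Consider a row $(k_1,k_2,k_3)$ of one of our matrices, so that $|k_a-m/3|\leq\sqrt m$ for each $a$.
By Stirling's formula, it occurs with probability
\[
\frac{m!\,3^{-m}}{k_1!\,k_2!\,k_3!}=\Theta(m^{-1})\exp\Bigl(-\sum_{a=1}^3k_a\log\frac{3k_a}m\Bigr)=\Omega(m^{-1}),
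\]
because $\log x\leq x-1$ bounds the sum by $\sum_ak_a(3k_a/m-1)=\frac3m\sum_a(k_a-m/3)^2\leq9$.
So each of the $\Omega(m^2)$ matrices occurs with probability $\Omega(m^{-3})$, for a total of $\Omega(m^{-1})$.
\qed

\begin{remark}\upshape
The event {\bf F1} itself has probability $\Theta(n^{-1})$.
Hence, if Step~1 picks a uniformly random partition into three sets of equal size, then the initialization is feasible with probability $\Omega(1)$.
This recovers the constant success probability that is noted in~\cite{CMV} for this variant.
\end{remark}

\subsection{Proof of Proposition~\ref{Prop_err}}\label{Sec_err}

Let $e_l=\supn{Z(l)-\Xi(l)}$. Suppose that $l<T$ and $e_l\leq0.01r_l^2$; this is true for $l=0$, as $e_0=0$.
Since $r_l\leq2$, we have $\supn{Z(l)}\leq r_l+e_l\leq1.02r_l$. Therefore, by Lemma~\ref{Lemma_step},
\begin{equation}\label{eqErr}
e_{l+1}\leq\supn{Z(l+1)-\LL Z(l)}+\supn{\LL(Z(l)-\Xi(l))}\leq\frac d4(1.02r_l)^2+0.01d\,r_l^2\leq0.28d\,r_l^2.
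\end{equation}
If $l+1<T$, then $r_l\leq5r_{l+1}/d$, and~(\ref{eqErr}) gives $e_{l+1}\leq7r_{l+1}^2/d\leq0.01r_{l+1}^2$.
By induction, (\ref{eqErr}) holds for all $l<T$. The case $l=T-1$ is the assertion.
\qed

\section{Conclusion}

On $(d,1/3)$-regular graphs and from a feasible start, the log-ratios of the BP messages follow a linear iteration
until they are large enough to determine the coloring. We close with two questions that the argument does not answer.
\begin{enumerate}
\item Exact regularity enters both in the recurrence~(\ref{eqRec}) and in the use of {\bf F1} to remove the fastest growing direction.
Can the analysis be extended to the irregular planted model of~\cite{AlonKahale}, as asked in~\cite{CMV}?
\item The factor $n^{-1}$ in Theorem~\ref{Thm_main} is the price of {\bf F1}.
Is the success probability of \texttt{BPCol} really of this order, or do many unbalanced initializations lead to the coloring too?
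\end{enumerate}

\end{document}
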